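\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfN}{\mathsf{N}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
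\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Asymptotically Periodic Trees]{The Threshold for Singular Continuous Spectrum on Asymptotically Periodic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avni, Breuer and Simon proved that a periodic Jacobi matrix on a tree has no singular continuous spectrum. We show that periodicity up to an error $o(1/|x|)$ suffices. On every periodic tree except the line this is optimal: for each $A>0$, some potential bounded by $A/|x|$ creates singular continuous spectrum. We also find, at each energy, the critical value of $A$. It is an explicit expression in the periodic Green's and $m$-functions.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\calG$ be a finite connected graph without leaves and let $\calT$ be its universal cover. A set $J$ of Jacobi parameters on $\calG$ consists of a number $a_\alpha>0$ for each edge and a real number $b_j$ for each vertex. Lifting these to $\calT$ gives a periodic Jacobi matrix, $H_0$. The main theorem of Avni, Breuer and Simon \cite[Theorem 6.7]{ABS} is that $H_0$ has no singular continuous spectrum. The proof rests on the algebraicity of the Green's functions, so it does not survive the addition of a general decaying potential. In this paper we determine how far from periodic the matrix can be.

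Fix a root $o\in\calT$ and let $|x|=\dist(o,x)$. For $x\ne o$, let $x^-$ be the parent of $x$, and write $a_x$ for the Jacobi parameter of the edge $(x^-,x)$. A \emph{ray} is an infinite simple path starting at $o$. We call a Jacobi matrix $H$ on $\calT$ a \emph{slowly varying perturbation} of $H_0$ if there are sets of Jacobi parameters $J_x$ on $\calG$, indexed by $x\in\calT$, with two properties. First, for all but finitely many $x$, the parameters $a_x,b_x$ of $H$ agree with those of the lift of $J_x$. Second,
\begin{equation}\label{1.1}
 \lim_{|x|\to\infty}J_x=J,\qquad |J_x-J_{x^-}|\le o(1/|x|)+\eta_x,\qquad \sup_{\text{rays }\xi}\ \sum_{x\in\xi}\eta_x<\infty
\end{equation}
for some $\eta_x\ge0$. The definition does not depend on the root.

We let $\Sigma$ be the open set obtained by deleting finitely many exceptional points from $\spec(H_0)$; see Proposition \ref{P3.1}.

\begin{theorem}\label{T1}
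Let $H$ be a Jacobi matrix on $\calT$ whose parameters differ from those of $H_0$ by $o(1/|x|)$ or, more generally, any slowly varying perturbation of $H_0$. Then $H$ has no singular continuous spectrum. On $\Sigma$, the spectral measure of every vertex is equivalent to Lebesgue measure, and $\spec(H)\setminus\Sigma$ is countable.
\end{theorem}

\begin{remark}
To see that the first case is included in the second, define $J_x$ by inserting $a_x$ and $b_x$ into $J$. The same choice covers perturbations that tend to zero and are absolutely summable along rays, with a uniform bound. Long range potentials such as $(1+|x|)^{-s}$, $s>0$, are covered by shifting all the $b$'s of $J$. No symmetry of the perturbation is assumed.
\end{remark}

The second result locates the point at which this fails. As in \cite{ABS}, let $G_j$ be the diagonal Green's functions of $H_0$, and let $m^\alpha_j,m^\alpha_k$ be the $m$-functions of the two trees obtained by removing a lift of the edge $\alpha=(jk)$. For $\lambda\in\Sigma$, with boundary values taken from above, define the \emph{critical amplitude}
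\begin{equation}\label{1.2}
 A_c(\lambda)=\frac{\pi}{\sum_{j}\Im G_j(\lambda)}\ \sum_{\alpha=(jk)}\frac{a_\alpha^2\,\Im m_j^\alpha(\lambda)\,\Im m_k^\alpha(\lambda)}{|1-a_\alpha^2m_j^\alpha(\lambda)m_k^\alpha(\lambda)|^2}.
\end{equation}
The sums are over the vertices and the edges of $\calG$.

\begin{theorem}\label{T2}
Suppose that $\calT$ is not a line, and let $A>0$.

{\rm(a)} If $V$ is real and $\limsup_{|x|\to\infty}|x|\,|V(x)|\le A$, then the singular continuous parts of the spectral measures of $H_0+V$ are carried by $\{\lambda\in\Sigma\mid A_c(\lambda)\le A\}$.

{\rm(b)} There is a real $V$, with $|V(x)|\le A/|x|$ for all $x\ne o$, such that the singular continuous spectrum of $H_0+V$ contains $\{\lambda\in\Sigma\mid A_c(\lambda)<A\}$. This set is nonempty for every $A>0$.
\end{theorem}

\begin{remarks}
1. Thus, for every $H_0$ on a tree other than the line, the $o(1/|x|)$ in Theorem \ref{T1} cannot be replaced by $A/|x|$, however small $A$ is. The line behaves differently; see Fact \ref{F2.2}.

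2. The function $A_c$ is real analytic on each of the finitely many components of $\Sigma$. Unless it is identically $A$ on one of them, the closure of $\{A_c<A\}$ is therefore exactly the largest singular continuous spectrum that a potential of amplitude $A$ can produce. For the adjacency matrix of the regular tree of degree $d\ge3$, this set is
\[
 \{\lambda\mid 4(d-1)-(4A/\pi)^2\le\lambda^2\le4(d-1)\}.
\]
\end{remarks}

The exactly periodic theory has been developed further in, for example, \cite{BBGSS,BGM}. For deterministic perturbations on trees, we know of three kinds of earlier results.

(1) \emph{Commutator methods}. Allard--Froese \cite{AF} and Georgescu--Gol\'enia \cite{GG} exclude singular continuous spectrum for perturbations of the free Laplacian on homogeneous trees. Their short range and difference conditions do not allow a general $o(1/|x|)$ potential.

(2) \emph{Sum rules}. Denisov \cite{Den}, Denisov--Kiselev \cite{DK} and Kupin \cite{Kup} show that absolutely continuous spectrum on the regular tree survives much more slowly decaying potentials. These results allow a singular part.

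(3) \emph{Symmetric perturbations}. Keller--Lenz--Warzel \cite{KLW} prove stability of absolutely continuous spectrum on a class of nonregular trees of finite cone type. Their perturbations are small and depend only on the generation and type of a vertex.

Section \ref{s2} recalls the results on the line. Section \ref{s3} collects what we need about $H_0$. Section \ref{s4} bounds the spectral density by a transfer matrix along a random ray, using a convexity property of the kind exploited by Froese--Hasler--Spitzer \cite{FHS}. The law of this ray depends on the energy, a difficulty which is absent for the free Laplacian on a regular tree. Section \ref{s5} overcomes it by an induction on scales and proves Theorems \ref{T1} and \ref{T2}(a). Sections \ref{s6} and \ref{s7} prove Theorem \ref{T2}(b). Section \ref{s8} has an example and some problems.

\section{What Happens on the Line}\label{s2}

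The following facts concern $-d^2/dx^2+V$ on a half line. We do not use them in the proofs, but they supply both a comparison and some ideas.

\begin{fact}[Remling \cite{Rem}]\label{F2.1}
If $\limsup x|V(x)|=A$, the spectrum is purely absolutely continuous above $(2A/\pi)^2$.
\end{fact}

The number $2/\pi$ is the mean of $|\sin|$, which is also the source of the $\pi$ in \eqref{1.2}. In one dimension this constant marks the appearance of embedded eigenvalues; see \cite{Liu2,CLL} for the discrete case. Singular continuous spectrum appears only for slower decay.

\begin{fact}[Kiselev \cite{Kis}]\label{F2.2}
If $V=O(1/x)$, there is no singular continuous spectrum. If $h$ is positive and tends to infinity, some potential with $|V(x)|\le h(x)/(1+x)$ has singular continuous spectrum.
\end{fact}

Liu \cite{Liu1} proved the first assertion for discrete Schr\"odinger operators. From this literature we take the idea of playing a power bound on transfer matrices against the smallness of a set of exceptional energies. We also follow Kiselev's plan of building a Cantor measure by repeatedly splitting eigenvalues. Our mechanism for splitting is different. On a branching tree, different eigenfunctions can be sent into different branches, and this is why a fixed amplitude suffices.

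\section{The Periodic Background}\label{s3}

We use $e,f$ for directed edges of $\calG$ and $\bar e$ for the reversal of $e$. Let $b_e$ be the parameter at the final vertex of $e$. Write $e\to f$ if $f$ starts where $e$ ends and $f\ne\bar e$. Unless $\calT$ is a line, any directed edge can be reached from any other by such steps \cite{KS}; we refer to this as irreducibility.

The \emph{type}, $e(x)$, of $x\ne o$ is the directed edge lying under $(x^-,x)$. The children of $x$ correspond to the $f$ with $e(x)\to f$. The \emph{cone}, $\calT_x$, consists of $x$ and its descendants. For $D\subset\calT$, we write $H_D$ for the compression of $H$ to $\ell^2(D)$. If $x$ has type $e$, put $\gamma_e(z)=a_e^2\jap{\delta_x,(H_{0,\calT_x}-z)^{-1}\delta_x}$. The Schur complement formula \cite[Theorem 6.1]{ABS} reads
\begin{equation}\label{3.1}
 \gamma_e=\frac{a_e^2}{b_e-z-S_e},\qquad S_e=\sum_{f:\,e\to f}\gamma_f .
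\end{equation}
By \cite[Theorem 6.6]{ABS}, the $\gamma_e$ and the $G_j$ are algebraic functions. The first part of the next result is known; see \cite{KLW,AS}.

\begin{proposition}\label{P3.1}
There is a finite set $F$ such that $\Sigma=\spec(H_0)\setminus F$ is a finite union of open intervals, each $\gamma_e$ continues analytically across $\Sigma$ from above, and $\Im\gamma_e>0$ on $\Sigma$.

If $I\subset\Sigma$ is a compact interval, then for $\lambda\in I$ and parameters $\tilde J$ near $J$, the system \eqref{3.1} has a solution $\gamma_e(\lambda,\tilde J)$ which is smooth in $(\lambda,\tilde J)$ and equals $\gamma_e(\lambda)$ at $\tilde J=J$.
\end{proposition}

\begin{proof}
The Jacobian determinant of \eqref{3.1} is $\det(\delta_{ef}-a_e^{-2}\gamma_e^2\mathbf 1_{e\to f})$. It is algebraic and tends to $1$ at infinity. So, off a finite set $F$, this determinant, the $\gamma_e$ and the $G_j$ continue analytically across $\bbR$ and do not vanish. On a component of $\bbR\setminus F$, the algebraic function $\Im\gamma_e$ either vanishes identically or has finitely many zeros, which we add to $F$. On $\bbR\setminus F$,
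\begin{equation}\label{3.2}
 \Im\gamma_e=a_e^{-2}|\gamma_e|^2\Im S_e .
\end{equation}
By irreducibility, either all the $\Im\gamma_e$ are positive on a given component or all vanish. (For the line this is Floquet theory.) In the first case $\Im G_j>0$, so the component lies in the spectrum. In the second all $G_j$ are real, so it misses the spectrum. The last assertion is the implicit function theorem.
\end{proof}

On $\Sigma$, define
\[
 \theta_e=\arg\gamma_e\in(0,\pi),\qquad P_{ef}=\frac{\Im\gamma_f}{\Im S_e}\,\mathbf 1_{e\to f}.
\]
The matrix $P$ defines a Markov chain $e_0,e_1,\dots$ on directed edges. Through Section \ref{s5}, a prime denotes $\partial/\partial\lambda$. We have no control of the sign of an individual $\theta_e'$, but these derivatives have positive drift along the chain.

\begin{lemma}\label{L3.2}
With $h_e=\Re\gamma_e'/(2\Im\gamma_e)$, we have
\begin{equation}\label{3.3}
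 \theta_e'=\frac1{2\Im S_e}+\sum_fP_{ef}h_f-h_e .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=(1+S_e')/\Im S_e$. By \eqref{3.1} and \eqref{3.2}, $\gamma_e'=e^{2i\theta_e}\zeta\,\Im\gamma_e$. Hence
\[
 \theta_e'=\Im(\gamma_e'/\gamma_e)=\sin\theta_e\,\Im(e^{i\theta_e}\zeta)=\tfrac12\Re\zeta-\tfrac12\Re(e^{2i\theta_e}\zeta).
\]
Here $\frac12\Re(e^{2i\theta_e}\zeta)=h_e$, and $\frac12\Re\zeta$ is the sum of the other two terms on the right of \eqref{3.3}.
\end{proof}

In the rest of this section, $\calT$ is not a line.

\begin{lemma}\label{L3.3}
Let $\varpi$ be the stationary distribution of $P$. Then
\begin{equation}\label{3.4}
 \frac1{A_c}=\frac2\pi\sum_e\frac{\varpi_e}{\Im S_e}.
\end{equation}
Moreover, $\Sigma$ is nonempty and $\inf_\Sigma A_c=0$.
\end{lemma}

\begin{proof}
If $e$ ends at $j$, then $G_j=(b_e-\lambda-S_e-\gamma_{\bar e})^{-1}=\gamma_e/(a_e^2-\gamma_e\gamma_{\bar e})$. By \eqref{3.2},
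\[
 t_e:=|G_j|^2\,\Im\gamma_{\bar e}\,\Im S_e=\frac{a_e^2\,\Im\gamma_e\,\Im\gamma_{\bar e}}{|a_e^2-\gamma_e\gamma_{\bar e}|^2}=t_{\bar e},
\]
and this is the summand in \eqref{1.2}. If $f$ starts at $j$, then
\[
 \sum_et_eP_{ef}=|G_j|^2\,\Im\gamma_f\,\Im S_{\bar f}=t_f .
\]
So $\varpi$ is proportional to $t$. Since $\sum_et_e/\Im S_e=\sum_j\Im G_j$, and each edge has two directions, \eqref{3.4} follows.

Let $\lambda_*=\max\spec(H_0)$. If $\lambda_*$ were an eigenvalue, it would have a unique positive normalized eigenvector, by the Perron--Frobenius theorem. That vector would be periodic, which is impossible in $\ell^2$. So $\lambda_*$ is not isolated in the spectrum, and it is an endpoint of a component of $\Sigma$. For $z>\lambda_*$ all the $\gamma_e(z)$ are negative, so \eqref{3.1} gives $\sum_{f:\,e\to f}|\gamma_f|<z-b_e$. The Puiseux series of each $\gamma_f$ at $\lambda_*$ therefore has no negative powers and has a real constant term. Thus $\Im S_e\to0$ as $\lambda\uparrow\lambda_*$, and $A_c\to0$ by \eqref{3.4}.
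\end{proof}

Call $\lambda\in\Sigma$ \emph{nonresonant} if $\theta_{e_1}+\dots+\theta_{e_n}\notin\pi\bbQ$ for some closed path $e_0\to\dots\to e_n=e_0$.

\begin{lemma}\label{L3.4}
All but countably many $\lambda\in\Sigma$ are nonresonant. For such $\lambda$, start the chain at any $e_0$ and put $\Theta_k=\theta_{e_1}+\dots+\theta_{e_k}$. Then
\begin{equation}\label{3.5}
 \lim_{\ell\to\infty}\bbE\,\sup_{\alpha\in\bbR}\left|\frac1\ell\sum_{k=1}^\ell\frac{|\sin(2\Theta_k+\alpha)|}{\Im S_{e_k}}-\frac1{A_c(\lambda)}\right|=0 .
\end{equation}
\end{lemma}

\begin{proof}
At any point of $\Sigma$, some closed path has $\sum\theta_{e_k}'>0$. Otherwise, erasing loops would show that $\Theta_k'$ is bounded above, whereas \eqref{3.3} gives $\bbE\,\Theta_k'\to\infty$. The sum of the $\theta$'s along that path is locally strictly increasing in $\lambda$. This proves the first claim.

The Fourier series of $|\sin|$ converges absolutely and has constant term $2/\pi$. Put $g(e)=1/\Im S_e$. By the ergodic theorem and \eqref{3.4}, the constant term contributes $1/A_c$ in the limit. It remains to show that $\ell^{-1}\sum_{k\le\ell}e^{im\Theta_k}g(e_k)\to0$ in $L^1$ for integers $m\ne0$.

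Let $P^{(m)}_{ef}=P_{ef}e^{im\theta_f}$. If $P^{(m)}u=u\ne0$, then irreducibility and the maximum principle show that $|u|$ is constant and that $u(e)=e^{im\theta_f}u(f)$ whenever $e\to f$. This contradicts nonresonance. So we can solve $g=u-P^{(m)}u$. With $U_k=e^{im\Theta_k}u(e_k)$, the $k$th term of our sum is $U_k-\bbE(U_{k+1}\mid e_0,\dots,e_k)$. Up to $O(1)$, the sum is thus a martingale with bounded increments. Its $L^2$ norm is $O(\sqrt\ell)$.
\end{proof}

\section{Reduction to a Random Ray}\label{s4}

In this section and the next, we suppose that
\begin{equation}\label{4.1}
 H=H_1+V,\qquad \limsup_{|x|\to\infty}|x|\,|V(x)|\le A<\infty,
\end{equation}
where $H_1$ is a slowly varying perturbation of $H_0$ with parameters $a_x,b_x$. Fix a compact interval $I\subset\Sigma$. All estimates will be uniform in $\lambda\in I$.

By Lemma \ref{L3.2} and continuity, there are $t_0>0$ and a compact neighborhood $\calU$ of $J$ such that, for $\tilde J\in\calU$, the solutions $\gamma_e(\lambda,\tilde J)$ have positive imaginary parts and
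\begin{equation}\label{4.2}
 \theta_e'(\lambda,\tilde J)\ge2t_0+\sum_fP_{ef}(\lambda,\tilde J)h_f(\lambda)-h_e(\lambda).
\end{equation}
Replacing finitely many $J_x$ by $J$, we may suppose that all $J_x$ lie in $\calU$. For $x\ne o$, and $y$ a child of $x$, put
\[
 \gamma_x=\gamma_{e(x)}(\lambda,J_{x^-}),\quad S_x=S_{e(x)}(\lambda,J_x),\quad\theta_x=\theta_{e(x)}(\lambda,J_x),\quad P_y=\frac{\Im\gamma_y}{\Im S_x}.
\]
Summing over the children of $x$, we have $\sum_y\gamma_y=S_x$, so $\sum_yP_y=1$. Let $o,\xi_1,\xi_2,\dots$ be the random ray whose first step is uniform and which afterwards moves to a child $y$ with probability $P_y$. Its law, for which we write $\bbP$ and $\bbE$, depends on $\lambda$.

For $\Im\zeta>0$ and $\theta\in\bbR$, define
\[
 \sfN(\zeta)=\frac1{\sqrt{\Im\zeta}}\begin{pmatrix}\Im\zeta&\Re\zeta\\0&1\end{pmatrix},\qquad R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
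\]
The transfer matrices along the ray are the following elements of $SL(2,\bbR)$:
\[
 M_x=\sfN(\gamma_x)^{-1}\begin{pmatrix}0&a_x\\-1/a_x&(b_x+V(x)-\lambda)/a_x\end{pmatrix}\sfN(S_x),\qquad T_{m,n}=M_{\xi_{m+1}}\cdots M_{\xi_n}.
\]
We write $T_n=T_{0,n}$. Both $M_x$ and $M_x'$ are uniformly bounded.

Let $H^{(L)}$ have the parameters of $H$ in the ball $|x|\le L$, and those of $H_0$ at all other vertices and edges.

\begin{proposition}\label{P4.1}
In the interior of $I$, the spectral measure of $H^{(L)}$ at $o$ is absolutely continuous. Its density $f_L$ obeys
\[
 f_L+f_L^{-1}\le C\,\bbE\norm{T_L}^2
\]
with $C$ independent of $L$.
\end{proposition}

\begin{proof}
Let $\Gamma_x$ be $a_x^2$ times the $m$-function of the cone $\calT_x$, both taken for $H^{(L)}$. For $|x|=L+1$, we have $\Gamma_x=\gamma_{e(x)}(\lambda,J)$. For $1\le|x|\le L$,
\[
 \Gamma_x=\frac{a_x^2}{b_x+V(x)-\lambda-\sum_y\Gamma_y}.
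\]
So all $\Gamma_x$ extend continuously to $I$ with positive imaginary part. The same holds for the Green's function $(b_o+V(o)-\lambda-\sum_{|y|=1}\Gamma_y)^{-1}$. This gives absolute continuity, and
\begin{equation}\label{4.3}
 f_L+f_L^{-1}\le C\sum_{|y|=1}\frac{1+|\Gamma_y|^2}{\Im\Gamma_y}.
\end{equation}

Put $g_x=(\Gamma_x-\Re\gamma_x)/\Im\gamma_x$. With $M_x$ acting as a M\"obius map, the recursion becomes $g_x=M_x(\sum_yP_yg_y)$. For a real row vector $w$, the function
\[
 \Phi_w(g)=|w_1g+w_2|^2/\Im g
\]
is convex on the upper half plane, and $\Phi_w(Mg)=\Phi_{wM}(g)$ for $M\in SL(2,\bbR)$. Therefore $\Phi_w(g_x)\le\sum_yP_y\Phi_{wM_x}(g_y)$. The $g_x$ with $|x|=L+1$ lie in a fixed compact subset of the upper half plane, so iteration gives
\[
 \bbE\,\Phi_w(g_{\xi_1})\le\bbE\,\Phi_{wT_L}(g_{\xi_{L+1}})\le C\,\bbE|wT_L|^2 .
\]
Take $w=(1,0)$ and $w=(0,1)$ and use \eqref{4.3}.
\end{proof}

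We will need the form of $M_x$. Let $v_x=V(x)/\Im S_x$. For all but finitely many $x$, \eqref{3.1} and \eqref{3.2}, applied to $J_x$, give
\[
 M_x=\sfN(\gamma_x)^{-1}\,\sfN\bigl(\gamma_{e(x)}(\lambda,J_x)\bigr)\,R(\theta_x)\begin{pmatrix}1&-v_x\\0&1\end{pmatrix}.
\]
The product of the first two factors differs from the identity by $O(|J_x-J_{x^-}|)$ in $C^1(I)$. Split this difference in proportion to the two terms in the bound \eqref{1.1}. After enlarging finitely many $\eta_x$, we get, for all $x\ne o$,
\begin{equation}\label{4.4}
\begin{gathered}
 M_x=R(\theta_x)(\mathbf 1+X_x+Y_x),\qquad X_x=\begin{pmatrix}0&-v_x\\0&0\end{pmatrix}+o(1/|x|),\\
 \norm{X_x}+\norm{X_x'}\le C/|x|,\qquad\norm{Y_x}\le C\eta_x .
\end{gathered}
\end{equation}
In particular, $\norm{T_{m,n}}\le Cn^C$ on every ray.

\section{Absence of Singular Continuous Spectrum}\label{s5}

\begin{theorem}\label{T5.1}
Let $H$ obey \eqref{4.1} and let $\lambda_0\in\Sigma$. Suppose either that $A=0$, or that $\calT$ is not a line, $\lambda_0$ is nonresonant and $A<A_c(\lambda_0)$. Then, near $\lambda_0$, the spectral measure of $H$ at $o$ is equivalent to Lebesgue measure.
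\end{theorem}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}(a), given Theorem \ref{T5.1}]
The difference $H-H_0$ is compact, so $\spec(H)\setminus\Sigma$ is countable by Weyl's theorem. The resonant energies are also countable, and a countable set carries no continuous measure. Since any vertex can serve as the root, both results follow.
\end{proof}

We take $I$ to be a small interval with $\lambda_0$ in its interior. A real $2\times2$ matrix $M$ acts on $\bbC=\bbR^2$ as $z\mapsto\kappa z+\omega(M)\bar z$, and $\omega(M)$ is linear in $M$. If $\det M=1$, then $|\kappa|^2=1+|\omega|^2$, so $\norm M=|\kappa|+|\omega|\le e^{|\omega(M)|}$. Also, $\omega(R(\theta)MR(-\theta))=e^{-2i\theta}\omega(M)$. Put
\[
 \Theta_k=\theta_{\xi_1}+\dots+\theta_{\xi_k},\qquad Z_{m,n}=\sum_{m<k\le n}\omega(X_{\xi_k})e^{-2i\Theta_k}.
\]
Insert \eqref{4.4} into $T_{m,n}$, move the rotations to the right and expand the product. For $1\le m<n\le Km$, this gives
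\begin{equation}\label{5.1}
 \log\norm{T_{m,n}}\le|Z_{m,n}|+C_K\Bigl(\frac{n-m}m\Bigr)^2+C_K\sum_{m<k\le n}\eta_{\xi_k}.
\end{equation}

\begin{lemma}\label{L5.2}
If $I$ is small enough, there is $\beta\in(0,1)$ such that, for all $t>0$ and $0\le m<n$,
\[
 \bbE\norm{T_{m,n}}^{2t}\le C_t\Bigl(\frac n{m+1}\Bigr)^{t\beta}.
\]
\end{lemma}

\begin{proof}
We have $\omega(X_x)=-iv_x/2+o(1/|x|)$. So, for fixed $\ell$ and $m\to\infty$,
\[
 2|Z_{m,m+\ell}|\le\frac Am\,\sup_\alpha\sum_{m<k\le m+\ell}\frac{|\sin(2\Theta_k+\alpha)|}{\Im S_{\xi_k}}+o(1/m).
\]
If $A>0$, take $\beta\in(A/A_c(\lambda_0),1)$ and choose $\ell$ large, using \eqref{3.5} at $\lambda_0$. Since $J_x\to J$, continuity shows that for small $I$ and large $m$,
\[
 \bbE\bigl(2|Z_{m,m+\ell}|\bigm|\xi_m\bigr)\le\beta\ell/m .
\]
If $A=0$, this holds with $\ell=1$ and any $\beta\in(0,1)$. As $Z_{m,m+\ell}=O(1/m)$, it follows that
\[
 \bbE\bigl(e^{2t|Z_{m,m+\ell}|}\bigm|\xi_m\bigr)\le1+t\beta\ell/m+C_tm^{-2}.
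\]
Apply this to successive blocks of length $\ell$ and use \eqref{5.1}.
\end{proof}

Fix $r>1$ with $r\beta<1$. Then fix $\varepsilon>0$ small and an integer $s$ large, so that
\begin{equation}\label{5.2}
 \delta:=\tfrac12(1-r\beta)-(r+2)\varepsilon>0,\qquad s\delta\ge6 .
\end{equation}
Write $I=[\lambda_-,\lambda_+]$ and define
\[
 \chi(\lambda)=(\lambda-\lambda_-)^2(\lambda_+-\lambda)^2,\qquad\calI(n)=\int_I\chi\,\bbE\norm{T_n}^{2r}\,d\lambda .
\]
Our goal is to bound $\calI$. Let $n_j=j^s$ and $Z_j=Z_{n_j,n_{j+1}}$. The next lemma links the scale $N$ to the scale $\sqrt N$. The square root enters because the law of $\xi_N$ can change appreciably when $\lambda$ moves by $N^{-1/2}$.

\begin{lemma}\label{L5.3}
With $N=n_j$ and $m=\lfloor\sqrt N\rfloor$,
\[
 \int_I\chi\,\bbE\bigl(|Z_j|^2\norm{T_N}^{2r}\bigr)\,d\lambda\le CN^{-\delta}\bigl(1+\calI(m)\bigr).
\]
\end{lemma}

\begin{proof}
Let $w=\norm{T_m}_{HS}^{2r}$, where $HS$ denotes the Hilbert--Schmidt norm. This is a smooth function of $\lambda$, determined by $\xi_m$. By Lemma \ref{L5.2} and Markov's inequality, at each $\lambda$ the event
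\[
 \norm{T_{k,l}}^2\le N^\varepsilon\bigl(l/(k+1)\bigr)^\beta\quad\text{for all }0\le k<l\le N
\]
fails with probability $O(N^{-t})$, for every $t$. All our random variables are bounded by a fixed power of $N$, so the failure set contributes negligibly to expectations. On this event, $\norm{T_N}^{2r}\le CN^{r\varepsilon+r\beta/2}w$. It is therefore enough to prove
\begin{equation}\label{5.3}
 \int_I\chi\,\bbE\bigl(w|Z_j|^2\bigr)\,d\lambda\le CN^{-1/2+2\varepsilon}\bigl(1+\calI(m)\bigr).
\end{equation}

We first record four bounds. Since
\[
 T_m'=T_m\sum_{k=1}^mT_{k,m}^{-1}M_{\xi_k}^{-1}M_{\xi_k}'T_{k,m},
\]
we have $|w'|\le Cw\sum_k\norm{T_{k,m}}^2$. On the event above, the sum is at most $CN^\varepsilon m$, because $\beta<1$. Thus
\begin{equation}\label{5.4}
 \bbE|w'|\le CN^{1/2+\varepsilon}\,\bbE w+C .
\end{equation}
Next, $|\chi'|\le C\chi^{1/2}\le C(N^{1/2}\chi+N^{-1/2})$, while $\bbE w\le CN^{1/2}$ by Lemma \ref{L5.2}. So
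\begin{equation}\label{5.5}
 |\chi'|\,\bbE w\le CN^{1/2}\chi\,\bbE w+C .
\end{equation}
Let $\nu(x)=\bbP(\xi_{|x|}=x)$ and let $N<k<l\le n_{j+1}$. The terms of $(\log\nu)'(\xi_l)=\sum_{i=2}^l(\log P_{\xi_i})'$ are bounded martingale differences, because $\sum_yP_y'=0$. Estimating those with $i\le m$ trivially, and conditioning on $\xi_m$ for the others, we get
\begin{equation}\label{5.6}
 \bbE\bigl(w\,|(\log\nu)'(\xi_l)|\bigr)\le CN^{1/2}\,\bbE w .
\end{equation}
Finally, put $q=l-k$ and $\phi=\Theta_l-\Theta_k$. By \eqref{4.2}, $\phi'$ is at least $2t_0q-C$ plus a sum of $q$ bounded martingale differences. Chebyshev's inequality gives
\begin{equation}\label{5.7}
 \bbP\bigl(\phi'<t_0q\bigm|\xi_k\bigr)\le C/q .
\end{equation}

Now expand $|Z_j|^2$ in \eqref{5.3}. The diagonal terms contribute at most $CN^{-1}\calI(m)$. Up to complex conjugation, the terms with indices $k<l$ are
\[
 \sum_{|x|=l}\int_I\chi\,\nu(x)\,w\,u\,e^{-2i\phi}\,d\lambda,\qquad u=\omega(X_{\xi_l})\overline{\omega(X_{\xi_k})},
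\]
where $\xi$ is the path to $x$. Here $|u|+|u'|\le CN^{-2}$. Choose a smooth $\psi:\bbR\to[0,1]$ which is $0$ below $t_0/2$ and $1$ above $t_0$, and insert $1=(1-\psi(\phi'/q))+\psi(\phi'/q)$.

By \eqref{5.7}, the first part is at most $CN^{-2}q^{-1}\calI(m)$. In the second we integrate by parts. Since $|\phi''|\le Cq$, the function $\psi(\phi'/q)/\phi'$ and its derivative are $O(1/q)$. By \eqref{5.4}--\eqref{5.6}, the second part is at most
\begin{align*}
 &\frac C{N^2q}\int_I\bbE\Bigl((\chi+|\chi'|)w+\chi|w'|+\chi w\,|(\log\nu)'(\xi_l)|\Bigr)d\lambda\\
 &\qquad\le CN^{-3/2+\varepsilon}q^{-1}\bigl(1+\calI(m)\bigr).
\end{align*}
As $n_{j+1}\le2^sN$, the sum of $1/q$ over $k$ and $l$ is $O(N^{1+\varepsilon})$. This proves \eqref{5.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.1}]
Given $n$, call an index $j$ with $n_{j+1}\le n$ \emph{bad} if $|Z_j|>j^{-2}$. By \eqref{5.1}, the product of the norms $\norm{T_{n_j,n_{j+1}}}$ over the indices that are not bad is bounded. The transfer matrix across any part of a single block is also bounded. So $\norm{T_n}\le C$ if there is no bad index, and $\norm{T_n}\le C\norm{T_{n_j}}$ if $j$ is the last one. In either case,
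\[
 \norm{T_n}^{2r}\le C+C\sum_{j:\,n_{j+1}\le n}j^4|Z_j|^2\norm{T_{n_j}}^{2r}.
\]
By Lemma \ref{L5.3} and \eqref{5.2},
\[
 \calI(n)\le C+C\sum_{j:\,n_{j+1}\le n}j^{-2}\,\calI\bigl(\lfloor\sqrt{n_j}\rfloor\bigr).
\]
Choose $j_0$ with $C\sum_{j\ge j_0}j^{-2}\le\frac12$. Then $\max_{k\le n}\calI(k)\le C_1+\frac12\max_{k\le n}\calI(k)$, with $C_1$ independent of $n$. So $\calI$ is bounded.

Let $I_1$ be a compact interval about $\lambda_0$ in the interior of $I$. By Proposition \ref{P4.1} and Jensen's inequality, $f_L$ and $f_L^{-1}$ are bounded in $L^r(I_1)$. The spectral measures of $H^{(L)}$ converge weakly to the spectral measure $\mu$ of $H$. Since $r>1$, $\mu$ is absolutely continuous in the interior of $I_1$. For compact $K\subset I_1$, the Schwarz inequality gives $\mu(K)\ge\limsup_L\int_Kf_L\ge|K|^2/C$. So Lebesgue measure on $I_1$ is absolutely continuous with respect to $\mu$.
\end{proof}

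\section{Eigenfunctions in Finite Boxes}\label{s6}

From now on, $\calT$ is not a line, $H=H_0+V$ and $J_x\equiv J$. Primes no longer denote derivatives. A \emph{branch point} is a vertex $x\ne o$ with at least two children. Branch points occur with bounded gaps along every ray.

For $D\subset\calT$, let $\partial D=\{y\notin D\mid y^-\in D\}$. A \emph{box at} $x$ is a finite connected set $D$ with $x\in D\subset\calT_x$ such that $\partial D$ consists of branch points. For a real function $\varphi$ on $D$, put
\[
 \cost(\varphi)=\sum_{y\in\partial D}|y|\,\varphi(y^-)^2 .
\]
This quantity will control the increase of $\norm\varphi^2$ when an eigenvector of $H_D$ is extended to a larger box.

The \emph{data} of $\varphi$ at $x\ne o$ is the vector $U=(\varphi(x^-),a_x\varphi(x))$. A \emph{closing} of $U$ at energy $\lambda$ is a box $D$ at $x$, together with a function $\varphi$ that has this data, vanishes on $\partial D$, and solves $(H_0-\lambda)\varphi=0$ at each vertex of $D$.

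\begin{lemma}\label{L6.1}
There is a dense set of nonresonant $\lambda_0\in\Sigma$, each with a neighborhood $I$ and a constant $C$ such that the following holds. For $\lambda\in I$ and $x\ne o$, a dense set of $U\in\bbR^2$ have a closing at $x$ with
\begin{equation}\label{6.1}
 \sum_{z\in D}\bigl(1+\dist(x,z)\bigr)\varphi(z)^2\le C|U|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of $\lambda_0$.} Call a box $D$ at $x$ \emph{regular} at $\lambda$ if $\lambda\notin\spec(H_{0,D})$. It then closes exactly the multiples of $(1,-\Gamma_D(\lambda))$, where
\[
 \Gamma_D(\lambda)=a_x^2\jap{\delta_x,(H_{0,D}-\lambda)^{-1}\delta_x}.
\]
As $D$ increases to $\calT_x$, the spectral measure of $H_{0,D}$ at $x$ converges weakly to a measure with positive density on $\Sigma$. So, for large $D$, the function $\Gamma_D$ has two poles in any given subinterval of $\Sigma$. Between consecutive poles it takes all real values. Hence, for each type and each nonempty open $O\subset\bbR$, the $\lambda$ for which some regular box has $\Gamma_D(\lambda)\in O$ form an open dense subset of $\Sigma$.

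By Baire's theorem, a dense set of nonresonant $\lambda_0$ have these two properties:
\begin{itemize}
\item[(i)] For each type, the values $\Gamma_D(\lambda_0)$ of regular boxes are dense in $\bbR$.
\item[(ii)] $\lambda_0$ is not an eigenvalue of $H_0$ compressed to the vertices strictly between two consecutive branch points of a ray.
\end{itemize}
Indeed, (ii) excludes only finitely many energies.

\emph{Combs.} A \emph{comb} is a path $x=x_0,\dots,x_n$ leading away from the root, together with a regular box at each child of $x_0,\dots,x_{n-1}$ that is off the path. Solving the eigenvalue equation in these side boxes leaves the recursion
\[
 a_{x_{k+1}}\varphi(x_{k+1})=-a_{x_k}\varphi(x_k^-)-\Bigl(b_{x_k}-\lambda-\sum\Gamma_D(\lambda)\Bigr)\varphi(x_k),
\]
where the sum is over the side boxes attached to $x_k$. So a comb maps data at $x_0$ to data at $x_n$ by a matrix of determinant $1$.

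We claim that at $\lambda_0$, every $U\ne0$ is mapped by some comb to a vector of norm less than $|U|/2$. Follow any path, with any regular side boxes, to a branch point $z$ with $\varphi(z)\ne0$. One exists because, by (ii), $\varphi$ cannot vanish at two consecutive branch points. By (i), varying one side box attached to $z$ makes the next value on the path range over a dense set. By (ii), the value at the next branch point, $z_1$, is a nonconstant affine function of this value. So we can make $\varphi(z_1)$ nonzero and arbitrarily small. Varying a side box attached to $z_1$ then makes the following value arbitrarily small too. This proves the claim.

The inequality in the claim is open in $(U,\lambda)$ and homogeneous in $U$. By compactness, finitely many combs for each type suffice for all $U\ne0$ and all $\lambda$ near $\lambda_0$. For each type, we also fix two regular boxes with different values of $\Gamma_D(\lambda_0)$.

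\emph{Closing.} Let $u_0$ be a unit vector. Attaching combs from our finite list one after another gives data $u_k$ with $|u_{k+1}|\le|u_k|/2$. Let $v_k$ be the images of $v_0=u_0^\perp$ under the same matrices, where $\perp$ is rotation by $\pi/2$. Since the determinants are $1$,
\[
 v_k=(s_ku_k+u_k^\perp)/|u_k|^2,\qquad s_k=\jap{u_k,v_k}.
\]
Applying the next matrix gives $|s_{k+1}|\le|s_k|/4+C$. Thus $1\le|u_k|\,|v_k|\le C$.

Stop after $n$ combs. One of the two fixed boxes closes a line in $\bbR^2$ whose angle with $v_n$ is bounded below. That line contains $u_n+tv_n$ for some $|t|\le C|u_n|^2$. The combs and this last box form a closing of $u_0+tv_0$. For $k\le n$, we have $|u_k+tv_k|\le C2^{-k}$, which gives \eqref{6.1}. Finally, $t\to0$ as $n\to\infty$.
\end{proof}

The next proof uses Pr\"ufer variables relative to a periodic background, as in \cite{KRS}, and a sign type potential, as in \cite{Rem,Liu2}.

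\begin{proposition}\label{P6.2}
Every nonempty open interval in $\{\lambda\in\Sigma\mid A_c(\lambda)<A\}$ contains a nondegenerate compact interval $I$ for which there is a constant $C$ with the following property. Let $\lambda\in I$ and $x_0\ne o$, let $N\ge|x_0|$ be an integer, let $\varepsilon>0$, and let $\Lambda\subset\bbR$ be finite. Then there are a box $D$ at $x_0$ and a potential on $D$, with $|V(x)|<A/|x|$, such that:

{\rm(a)} $\lambda$ is a simple eigenvalue of $H_D$, and no point of $\Lambda\setminus\{\lambda\}$ is an eigenvalue;

{\rm(b)} there is an eigenvector $\varphi$ for $\lambda$ with
\[
 \varphi(x_0)=1,\qquad N/C\le\norm\varphi^2\le CN,\qquad\cost(\varphi)<\varepsilon .
\]
\end{proposition}

We call such a $D$, with its potential, a \emph{$\lambda$-box of size $N$}.

\begin{proof}
Pick $\lambda_0$ as in Lemma \ref{L6.1} in the given interval. Pick $A_1$ and $\beta$ with $A_c(\lambda_0)<A_1<A$ and $1<\beta<A_1/A_c(\lambda_0)$. We take $I$ to be a small interval about $\lambda_0$.

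\emph{Pr\"ufer variables.} Given a potential on $\calT_{x_0}$, put $v_x=V(x)/\Im S_x$ and define
\[
 \zeta_{x_0}=-\frac{i\gamma_{x_0}}{\Im\gamma_{x_0}},\qquad\zeta_y=-\frac{\gamma_y}{a_y}\,(\zeta_x-iv_x\Re\zeta_x)\quad\text{if }y^-=x .
\]
Let $\varphi=\Re\zeta$ and $\varphi(x_0^-)=0$. Then $\varphi(x_0)=1$. By \eqref{3.1},
\[
 a_x\varphi(x^-)=-\Re\bigl((b_x-\lambda-S_x)\zeta_x\bigr),\qquad\sum_{y:\,y^-=x}a_y\varphi(y)=-\Re(S_x\zeta_x)-V(x)\varphi(x).
\]
Adding these shows that $(H-\lambda)\varphi=0$ on the cone. Put $\alpha_x=\arg\zeta_x$ and $\rho_x=|\zeta_x|^2\Im S_x$. The number $\rho_x$ is comparable to $\varphi(x^-)^2+\varphi(x)^2$. By \eqref{3.2},
\begin{equation}\label{6.2}
\begin{split}
 \rho_y&=P_y\,\rho_x\,(1-v_x\sin2\alpha_x+v_x^2\cos^2\alpha_x),\\
 \alpha_y&=\alpha_x+\theta_y+O(v_x)\pmod\pi .
\end{split}
\end{equation}

\emph{The potential.} Working outward, we choose
\[
 V(x)=0\quad(|x|\le2N),\qquad V(x)=\frac{A_1\sgn(\sin2\alpha_x)}{|x|}\quad(|x|>2N).
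\]
If $\varphi(x)\ne0$, the value of $\varphi$ at each child of $x$ is a nonconstant affine function of $V(x)$. So, adjusting each $V(x)$ as we go by an arbitrarily small multiple of $|x|^{-2}$, we can keep $\varphi$ from vanishing on the cone.

Let $W_n$ be the sum of $\rho_x$ over the vertices of the cone with $|x|=n$. It is bounded above and below for $|x_0|\le n\le2N$. If $|x|=n>2N$ and $\ell$ is fixed, then \eqref{6.2} gives
\[
 \sum_{z\in\calT_x,\ |z|=n+\ell}\rho_z=\rho_x\left(1-\frac{A_1}n\,\bbE\sum_{k=0}^{\ell-1}\frac{|\sin(2\Theta_k+2\alpha_x)|}{\Im S_{e_k}}+O(n^{-2})\right),
\]
where the chain starts at $e_0=e(x)$. Choose $\ell$ large using \eqref{3.5}, and then $I$ small. We get $W_{n+\ell}\le(1-\beta\ell/n+Cn^{-2})W_n$, and so
\begin{equation}\label{6.3}
 W_n\le C\min\{1,(N/n)^\beta\}.
\end{equation}

\emph{Ending the box.} Take $R$ large, and consider each $x$ in the cone with $|x|=R$. Since $\varphi(x^-)\ne0$, Lemma \ref{L6.1} and homogeneity show that an arbitrarily small change of $\varphi(x)$ alone gives data with a closing that obeys \eqref{6.1}. A small change of $V(x^-)$ restores the equation at $x^-$.

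Let $D$ consist of the vertices of the cone with $|x|<R$ and all these closing boxes. On the latter we set $V=0$ and let $\varphi$ be the closing function. Then $H_D\varphi=\lambda\varphi$. Since $\beta>1$, the bounds on $W_n$ and \eqref{6.1} show that $\norm\varphi^2$ is comparable to $N$. They also give $\cost(\varphi)\le CRW_R$, which is less than $\varepsilon$ for large $R$.

\emph{Genericity.} We obtain (a) by arbitrarily small changes of $V$ and $\varphi$, after which we renormalize so that $\varphi(x_0)=1$.

First we remove the zero set $Z\subset D$ of $\varphi$. Changing $V$ on $Z$ does not affect the equation. By Cramer's rule, for generic values there, $H_Z-\lambda$ is invertible and its inverse has nonzero entries within each component of $Z$. Let $Q$ be the block of $H$ that maps $\ell^2(D\setminus Z)$ to $\ell^2(Z)$, so $Q\varphi=0$. Replace $\varphi$ by $\varphi+t\psi$ on $D\setminus Z$ and by $-t(H_Z-\lambda)^{-1}Q\psi$ on $Z$. Each component of $Z$ has a neighbor in $D\setminus Z$, joined to it by just one edge. So, for generic $\psi$ and small $t\ne0$, the new function has no zeros. It solves the equation on $Z$, and an $O(t)$ change of $V$ restores the equation elsewhere.

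Any real $\varphi$ without zeros is an eigenvector, with eigenvalue $\lambda$, for the potential $V_\varphi=\lambda-(H_{0,D}\varphi)/\varphi$. For $\mu\ne\lambda$, the determinant $\det(H_{0,D}+V_\varphi-\mu)$ is a rational function of $\varphi$. It is not identically zero, because $\lambda$ is the largest eigenvalue when $\varphi>0$ and the smallest when $\varphi$ alternates in sign. So a further small change of $\varphi$ removes $\Lambda\setminus\{\lambda\}$ from the spectrum.

Finally, let $\psi$ be any eigenvector for $\lambda$. Summing $\varphi H_D\psi-\psi H_D\varphi=0$ over the part of $D$ on one side of an edge shows that $\psi/\varphi$ takes equal values at the ends of that edge. So $\lambda$ is simple.
\end{proof}

\section{Construction of Singular Continuous Spectrum}\label{s7}

We join boxes at vertices where the eigenvectors vanish. Such vertices play a similar role in the theory of point spectrum on periodic trees \cite{Aom,BGM}.

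\begin{lemma}\label{L7.1}
Let $B\subset\calT$ be finite with a potential on it, let $y\notin B$, and let $\lambda\in\bbR$. For all values of $V(y)$ but at most one, $\ker(H_{B\cup\{y\}}-\lambda)$ consists exactly of those $\psi\in\ker(H_B-\lambda)$, extended by $\psi(y)=0$, for which $\sum_{x\in B}H_{yx}\psi(x)=0$.
\end{lemma}

\begin{proof}
Let $h=(H_{xy})_{x\in B}$. The equations are
\[
 (H_B-\lambda)\psi=-\psi(y)h,\qquad\jap{h,\psi}+(b_y+V(y)-\lambda)\psi(y)=0 .
\]
If $h$ is not in the range of $H_B-\lambda$, then $\psi(y)=0$. If $h=(H_B-\lambda)g$, then $\psi(y)=0$ unless $b_y+V(y)-\lambda=\jap{g,h}$.
\end{proof}

By Lemma \ref{L3.3}, the open set $\{A_c<A\}$ is nonempty. Choose intervals $I_1,I_2,\dots$ as in Proposition \ref{P6.2}, one inside each open subinterval of this set with rational endpoints.

A \emph{configuration} consists of a box $B$ at $o$, a potential on $B$ with $V(o)=0$ and $|V(x)|<A/|x|$ elsewhere, and a finite set $\Lambda$ of simple eigenvalues of $H_B$. We write $u_\lambda$ for the normalized eigenvectors. The set $\Lambda$ is divided into \emph{families}. The $j$th family lies in the interior of $I_j$ and has a marked vertex $x_j\in B$. The \emph{weight} of one of its members is $w_\lambda=u_\lambda(x_j)^2$, which will always be positive. Constants below may depend on the family, but not on the configuration.

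Call $\lambda\in\Lambda$ \emph{active} at $y\in\partial B$ if $u_\lambda(y^-)\ne0$. Each $\lambda$ is active somewhere: a child of a deepest vertex in the support of $u_\lambda$ cannot lie in $B$, since the equation would fail there. A configuration is \emph{sorted} if at most one $\lambda$ is active at each $y\in\partial B$.

We use three operations. In each, we adjoin a vertex $y\in\partial B$ together with boxes from Proposition \ref{P6.2} at some of its children. The set $\Lambda$ in that proposition is the current one, and $V(y)$ is chosen small and so that Lemma \ref{L7.1} applies at all the energies involved. The unused children of $y$ become boundary vertices at which nothing is active. If one of these is not a branch point, we adjoin it too by Lemma \ref{L7.1}, and repeat until a branch point is reached. This last step does not affect the eigenspaces in question.

\begin{lemma}[Extension]\label{L7.2}
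Suppose that at most two eigenvalues are active at each $y\in\partial B$. Then the configuration extends to a sorted one, with the same $\Lambda$, on a box containing $B\cup\partial B$. The new costs are as small as we wish. The new weight of $\lambda$ lies between $w_\lambda/(1+C\cost(u_\lambda))$ and $w_\lambda$.
\end{lemma}

\begin{proof}
Treat the vertices $y\in\partial B$ in turn. Since $y$ is a branch point, we can give each active $\lambda$ its own child $y_\lambda$. Attach there a $\lambda$-box of size $|y|+1$, with eigenvector $\varphi$. On this box, extend $u_\lambda$ by $-(a_y/a_{y_\lambda})u_\lambda(y^-)\varphi$, and extend the other eigenvectors by zero. By Lemma \ref{L7.1}, all points of $\Lambda$ remain simple eigenvalues, with these eigenvectors. The bounds follow from Proposition \ref{P6.2}(b).
\end{proof}

\begin{lemma}[New family]\label{L7.3}
Suppose a sorted configuration has a boundary vertex $y$ at which nothing is active. Then it extends to a sorted configuration with one more eigenvalue, which starts a family in any given $I_j$ and has cost as small as we wish. The other weights and costs are unchanged.
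\end{lemma}

\begin{proof}
Pick $\lambda\notin\spec(H_B)$ in the interior of $I_j$, and attach $\lambda$-boxes at two children of $y$. By Lemma \ref{L7.1}, $\lambda$ becomes a simple eigenvalue. Its eigenvector is the combination of the two box eigenvectors that solves the equation at $y$. Let $x_j$ be either of the two children.
\end{proof}

\begin{lemma}[Splitting]\label{L7.4}
Let $\lambda$ belong to a sorted configuration, with weight $w$ and with $\eta=\cost(u_\lambda)\le1$. The configuration extends to one with an additional eigenvalue $\tilde\lambda$ in the same family, as close to $\lambda$ as we wish, such that:

{\rm(a)} at most two eigenvalues are active at each boundary vertex;

{\rm(b)} the new weights of $\lambda$ and $\tilde\lambda$ are each at most $\vartheta w$, where $\vartheta<1$ depends only on the family, and their sum lies in $[(1-C\eta)w,w]$;

{\rm(c)} their costs are at most $2\eta$, and all other weights and costs are unchanged.
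\end{lemma}

\begin{proof}
Write $u=u_\lambda$ and let $\lambda$ be active at $y$. At one child, $y_1$, of $y$, attach a $\lambda$-box of size $\lceil u(y^-)^{-2}\rceil+1$. This is allowed since $|y|u(y^-)^2\le1$. At another child, $y_2$, attach a $\lambda$-box of size $|y|+1$. Normalize their eigenvectors $\varphi_1,\varphi_2$ by $a_{y_i}\varphi_i(y_i)=-a_yu(y^-)$. Then
\[
 \kappa:=\norm{\varphi_1}^{-2}\in[1/C,C],\qquad0<\norm{\varphi_2}^2\le C\eta,
\]
and we may take the costs of $\varphi_1$ and $\varphi_2$ much smaller than $\eta$.

No other eigenvalue is active at $y$. So, by Lemma \ref{L7.1}, the others remain simple, while $\lambda$ becomes a double eigenvalue with orthogonal eigenvectors
\[
 u_1=u+\varphi_1,\qquad u_2=u-\kappa\varphi_1+(1+\kappa)\varphi_2 .
\]
After normalization, these have costs less than $2\eta$ and weights
\[
 \frac{\kappa w}{1+\kappa}\qquad\text{and}\qquad\frac w{1+\kappa+(1+\kappa)^2\norm{\varphi_2}^2}.
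\]
For suitable $\vartheta$ and $C$, these weights obey the inequalities in (b) strictly.

Now add a small $t\ne0$ to $V(y_2)$. The vector $u_1$ and the eigenvectors for $\Lambda\setminus\{\lambda\}$ vanish at $y_2$, so they are unaffected. On the invariant subspace $u_1^\perp$, the eigenvalue $\lambda$ is simple at $t=0$. It moves to
\[
 \tilde\lambda=\lambda+t\,u_2(y_2)^2/\norm{u_2}^2+O(t^2)\ne\lambda,
\]
with an eigenvector that tends to $u_2$ as $t\to0$. For small $t$, all our eigenvalues are simple, and (b) and (c) hold. Without $\tilde\lambda$ the configuration is sorted, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Start with any box at $o$, with $V=0$ and $\Lambda=\emptyset$. Stage $k$ begins and ends with a sorted configuration, and goes as follows. First apply Lemma \ref{L7.2}. Since at most one box is attached at each boundary vertex, the result has a boundary vertex at which nothing is active. Use it to start the $k$th family. Then, for each eigenvalue present at this moment, apply Lemma \ref{L7.4} followed by Lemma \ref{L7.2}.

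Each application of Lemma \ref{L7.2} or \ref{L7.3} lets us choose the new costs. We choose them so small that the total weight of each family never falls below half of its initial value.

In the $m$th splitting overall, we require $|\tilde\lambda-\lambda|\le d_m$. Here $d_0=1$, $d_m\le d_{m-1}/2$, and $10d_m$ is less than the distance between any two current eigenvalues. We also take $10d_m$ less than the distance from each eigenvalue to the ends of its interval $I_j$. Then all later descendants of an eigenvalue present before the $m$th splitting stay within $2d_m$ of it.

The boxes exhaust $\calT$, and no operation changes the potential on the box that it starts from. So we obtain a potential on $\calT$ with $|V(x)|\le A/|x|$.

Fix $j$. For $k\ge j$, let $\sigma_k=\sum w_\lambda\delta_\lambda$, where the sum is over the $j$th family at the end of stage $k$. Let $\sigma$ be a weak limit point of these measures. It is nonzero and is supported in $I_j$. If the first splitting after stage $k$ is the $m$th, then $\sigma$ is carried by at most $2m$ disjoint closed intervals of length $4d_m\le2^{2-m}$. The total weight of the descendants of an eigenvalue never increases, so each of these intervals has $\sigma$-measure at most $\vartheta^{k-j+1}$. Letting $k\to\infty$, we see that $\sigma$ is singular and has no atoms.

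The spectral measure of $H_B$ at $x_j$, at the end of stage $k$, dominates $\sigma_k$. These spectral measures converge weakly to the spectral measure of $H$ at $x_j$, which therefore dominates $\sigma$. So the singular continuous spectrum of $H$ meets every $I_j$. Being closed, it contains $\{A_c<A\}$.
\end{proof}

\section{An Example and Some Problems}\label{s8}

\begin{example}
On the regular tree of degree $d\ge3$, take all $a=1$, and let the diagonal be $b$ and $-b$ on alternate vertices. This is one of the models solved in \cite[Section 7]{ABS}. Put
\[
 \Delta(\lambda)=(\lambda^2-b^2)\bigl(4(d-1)+b^2-\lambda^2\bigr).
\]
Solving \eqref{3.1} where $\Delta>0$, one finds that $\Im S_e$ alternates along each ray between the two values $\sqrt\Delta/(2|\lambda\pm b|)$. By \eqref{3.4},
\[
 A_c(\lambda)=\frac{\pi\sqrt{\Delta(\lambda)}}{4|\lambda|}.
\]
For $b\ne0$ and small $A$, singular continuous spectrum can thus appear near each of the four band edges and nowhere else. For $b=0$, we get $A_c=\frac\pi4\sqrt{4(d-1)-\lambda^2}$, which gives the set stated in the introduction.
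\end{example}

Theorem \ref{T2} leaves one case undecided, which can arise for at most finitely many values of $A$.

\begin{problem}
Can $A_c$ be constant on a component of $\Sigma$? If so, can potentials of exactly that amplitude create singular continuous spectrum there?
\end{problem}

The measures built in Section \ref{s7} live on very thin sets.

\begin{problem}
Can an $O(1/|x|)$ potential on a periodic tree produce a singular continuous component of positive Hausdorff dimension?
\end{problem}

Finally, Proposition \ref{P4.1} uses the fact that the weights $P_y$ are scalars.

\begin{problem}
Find the analog of \eqref{1.2} for periodic block Jacobi matrices on trees.
\end{problem}

\end{document}
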